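\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Q{\mathcal Q}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\J{\mathcal J}
\def\D{\mathcal D}
\def\H{\mathcal H}
\def\LL{\mathscr L}
\def\kk{\mathsf k}
\def\d{\,\mathrm d}
\def\jv{\langle v\rangle}
\def\tf{\tilde f}
\def\tg{\tilde g}

\title[Uniqueness for hard-spheres in a particle bath]{A short proof of uniqueness of the steady state for weakly inelastic hard-spheres driven by a particle bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study steady states of the space homogeneous Boltzmann equation for inelastic hard-spheres in contact with a Maxwellian bath of particles. We give a short, self-contained proof of the theorem of Bisi, Ca\~nizo and Lods: the steady state of given mass is unique when the restitution coefficient exceeds a constructive threshold. A truncated test function replaces the spectral analysis, and no exponential tails, Sobolev bounds or pointwise lower bounds are needed. Steady states are required to have a finite third moment. We show that finite energy suffices up to an explicit critical mass, and that above this mass uniqueness among finite-energy solutions, as originally stated, is false. An appendix shows that the threshold can be chosen independently of the mass.
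\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical context: driven granular gases}
Hard-spheres colliding with a restitution coefficient $\alpha<1$ lose kinetic energy, so that a steady regime requires some external supply. For a diffusive forcing, steady states were constructed in \cite{GPV}, and their uniqueness for $\alpha$ near $1$ was obtained in \cite{MM3}. The corresponding results for self-similar cooling profiles are in \cite{MM1,MM2}. Here the energy comes from collisions with a host medium in equilibrium.

\subsection{Description of the problem and main results}
Let $\Q_\alpha$ be the inelastic collision operator (see \textsc{Subsection 2.1}). Fix $e\in(0,1]$ and a Maxwellian $\M_0$ with unit mass, bulk velocity $u_0$ and temperature $\Theta_0$. The steady equation is
\begin{equation}\label{stead}
\Q_\alpha(F,F)+\L F=0,\qquad \L F=\Q_e(F,\M_0).
\end{equation}
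We write $\mathfrak S^k_\alpha(\varrho)$ for the set of its nonnegative solutions with mass $\varrho$ and finite moment of order $k$. Smooth solutions were constructed in \cite{BiCaLo}. Their uniqueness for $\alpha$ near $1$ is the main theorem of Bisi, Ca\~nizo and Lods \cite[Theorem 1.1]{BCL}. Later works \cite{CL,Sa} quote that result, and we know of no other proof. We establish it in the following form.

\begin{theo}\label{main}
There is $\alpha_0=\alpha_0(e)\in(0,1)$ such that $\mathfrak S^3_\alpha(\varrho)$ has exactly one element for all $\alpha\in(\alpha_0,1]$ and all $\varrho\ge0$. This element is radially symmetric about $u_0$ and belongs to $\mathcal C^\infty(\R^3)$. For masses in a bounded interval $[0,\varrho_*]$, an admissible $\alpha_0$ can be computed from $e$ and $\varrho_*$.
\end{theo}

The statement printed in \cite{BCL} has $\mathfrak S^2_\alpha(\varrho)$ in place of $\mathfrak S^3_\alpha(\varrho)$. Its proof, however, starts from moment identities which take higher moments to be finite \cite[Theorem 3.3]{BCL}. This assumption cannot be removed in general.

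\begin{theo}\label{sharp}
For $\alpha\in(0,1]$ set
$$\varrho_c=\frac{3-\alpha}{1+\alpha}\cdot\frac{(1+e)(2-e)}{3-e}.$$
If $\varrho\le\varrho_c$, then $\mathfrak S^2_\alpha(\varrho)=\mathfrak S^3_\alpha(\varrho)$. If $\varrho>\varrho_c$, then $\mathfrak S^2_\alpha(\varrho)$ contains solutions of every sufficiently large energy.
\end{theo}

Thus, for $\alpha>\alpha_0$, the printed statement holds exactly when $\varrho\le\varrho_c$. At unit mass it is true if $e=1$, and false if $e<1$ and $\alpha$ is close to $1$. We prove it wherever it is true, and we prove it for all masses once the third moment is finite.

\subsection{Strategy of proof and organization of the paper}

\subsubsection{Main differences with respect to the earlier proof}
As in \cite{MM2,MM3,BCL}, we show that steady states are close to the elastic equilibrium $\M$, and then we linearize. In \cite{BCL} the first step uses Gaussian tails, Sobolev bounds, a Maxwellian lower bound and Villani's entropy production inequality \cite{Vi}. The second step uses the continuity of $\Q_\alpha$ in $\alpha$ from \cite{MM2}, together with the transfer of a spectral gap from $L^2$ to $L^1$ by the theory of \cite{GMM}. None of these tools appears in our proof of uniqueness for a given mass.

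\subsubsection{General strategy}
We test the equation twice.
\begin{enumerate}
\item Testing against $\log(f/\M)$ and keeping only the dissipation of the bath shows that a normalized steady state $f$ is close to $\M$. Ca\~nizo and Lods \cite{CL} used this idea for $e=1$, through the entropy inequality of \cite{BCL2}. A Poincar\'e inequality turns out to suffice, for every $e$.
\item The equation for the difference $h$ of two steady states is tested against $h/\M$ truncated at height $K\jv^2$. The truncated part is controlled by the same Poincar\'e inequality. The remainder lives at large velocities, where the energy estimate gives it the right sign.
\end{enumerate}
In both steps the inelasticity is handled by a single change of variables (Lemma \ref{jac}). The separation of small and large velocities is in the spirit of \cite{GMM}, but we have not seen the test function of step (2) used for this purpose. The auxiliary lemmas are versions of known facts, credited where they occur.

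\subsubsection{Organization of the paper}
\textsc{Sections 2--4} contain the entire proof of uniqueness for a given mass, with a constructive threshold. \textsc{Section 5} deals with existence, smoothness and Theorem \ref{sharp}. The argument of \cite{BCL} is written for unit mass, and the mass cannot be scaled out of \eqref{stead}. The \textsc{Appendix} therefore supplies the uniformity as $\varrho\to\infty$. That part uses compactness, is not constructive, and is not needed for any fixed mass.

\section{Preliminary results}

\subsection{The kinetic model}
Put $\jv=(1+|v|^2)^{1/2}$ and $\|f\|_k=\int|f|\jv^k$, and let $L^1_k$ be the corresponding space. The symbol $\E$ denotes the average over $\sigma\in\mathbb S^2$. We often use that $\sigma\cdot n$ is uniformly distributed on $[-1,1]$ when $|n|=1$. With $q=v-w$ and $\beta=\frac{1+\alpha}2$, let
$$v'=v+\tfrac\beta2(|q|\sigma-q),\qquad w'=w-\tfrac\beta2(|q|\sigma-q).$$
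We write $v^\star$, $\beta_e$ for $v'$, $\beta$ when $\alpha$ is replaced by $e$. For functions or measures, $\Q_\alpha(f,g)=\Q^+_\alpha(f,g)-f\Sigma_g$, where $\Sigma_g=g*|\cdot|$ and
$$\int\Q^+_\alpha(f,g)\psi=\iint f(v)g(w)\,|q|\,\E\psi(v')\d v\d w .$$
Equivalently, one may take
\begin{equation}\label{nrep}
v'=v-\beta(q\cdot n)n,\quad w'=w+\beta(q\cdot n)n,\quad\text{with }\frac1{2\pi}\int_{\mathbb S^2}|q\cdot n|\d n\ \text{ in place of }|q|\,\E .
\end{equation}
Since $|v'|^2+|w'|^2\le|v|^2+|w|^2$, we have
\begin{equation}\label{bil}
\|\Q_\alpha(f,g)\|_k\le C_k\big(\|f\|_{k+1}\|g\|_0+\|f\|_0\|g\|_{k+1}\big),\qquad k\ge0 .
\end{equation}

After a translation and a dilation, $u_0=0$ and $\Theta_0=1$. The case $\varrho=0$ is trivial. Otherwise we write $F=\varrho f$, and from now on a \emph{solution} is a probability density $f\in L^1_2$ with
\begin{equation}\label{eq}
\varrho\,\Q_\alpha(f,f)+\L f=0 .
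\end{equation}
Its moments are $m_k=\int f|v|^k$. Set
$$\A[\psi](v,w)=|q|\,\E\big(\psi(v')+\psi(w')-\psi(v)-\psi(w)\big),\qquad \J[\psi](v,w)=|q|\,\E\big(\psi(v^\star)-\psi(v)\big).$$
Then $\A[\psi]$ is symmetric, $\int\big(\Q_\alpha(f,g)+\Q_\alpha(g,f)\big)\psi=\iint f(v)g(w)\A[\psi]$, and the adjoint of $\L$ is $\L^*\psi=\int\M_0(w)\J[\psi](\cdot,w)\d w$. A solution in $L^1_{k+1}$ may be tested against any $\psi=O(\jv^k)$.

In \textsc{Sections 2--5} we assume $\varrho\le\varrho_*$. The constants $C,c>0$ are computable and do not depend on $\alpha$. They depend only on $e$, $\varrho_*$ and the indicated parameters, and in this section they do not depend on $\varrho_*$.

\subsection{Collisions with a fast particle}
If $w=0$, then $|w'|^2=\beta^2t|v|^2$ and $|v'|^2=(1-\beta(2-\beta)t)|v|^2$, with $t$ uniform on $[0,1]$. Hence $\A[|\cdot|^k](v,0)=-a_k|v|^{k+1}$ and $\J[|\cdot|^k](v,0)=-b_k|v|^{k+1}$, where
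$$a_k=1-\frac2{k+2}\Big(\beta^k+\frac{1-(1-\beta)^{k+2}}{\beta(2-\beta)}\Big),\qquad b_k=1-\frac2{k+2}\cdot\frac{1-(1-\beta_e)^{k+2}}{\beta_e(2-\beta_e)} .$$
Both increase with $k$, because no speed exceeds $|v|$ after such a collision. Moreover $b_k>0$ for $k>0$, and $\A[|\cdot|^2]=-a_2|q|^3$ with $a_2=\frac{1-\alpha^2}4$. With $\Lambda_k=\varrho a_k+b_k$, one finds
\begin{equation}\label{Lam}
\Lambda_1=\frac{1+\alpha}{3(3-\alpha)}(\varrho_c-\varrho),\qquad \Lambda_k\ge b_2>0\quad(k\ge2).
\end{equation}
The next lemma is a two-sided inequality of Povzner type.

\begin{lemme}\label{pov}
Let $k\ge1$ and let $\psi$ be locally Lipschitz, with $\psi(0)=0$ and $|\nabla\psi(v)|\le k|v|^{k-1}$. Then
\begin{align*}
\big|\A[\psi](v,w)-\A[\psi](v,0)-\A[\psi](w,0)\big|&\le C_k\big(|v|^k|w|+|v||w|^k\big),\\
\big|\J[\psi](v,w)-\J[\psi](v,0)\big|&\le C_k\big(|v|^k|w|+|w|^{k+1}\big).
\end{align*}
\end{lemme}
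\begin{proof}
The velocities $v',w',v^\star$ are uniformly Lipschitz functions of $(v,w)$ and vanish at the origin. So $\A[\psi]$ and $\J[\psi]$ vanish at the origin and are $C_kr^k$-Lipschitz on $\{|v|+|w|\le r\}$. This gives the second bound, and the first one when $|w|\le|v|$. The remaining case follows by symmetry.
\end{proof}

In particular,
\begin{equation}\label{lyap}
\L^*|\cdot|^2\le C-c\jv^3 .
\end{equation}
Also, for such $\psi$ and any probability measure $f$ for which the integrals converge,
\begin{equation}\label{mom}
\Big|\int\big(\varrho\Q_\alpha(f,f)+\L f\big)\psi-\int f\,\big(\varrho\A[\psi]+\J[\psi]\big)(v,0)\Big|\le C_k(\varrho m_1m_k+m_k+1).
\end{equation}

\subsection{Pointwise bound for the gain term}
The following is Carleman's argument \cite{Ca} (see also \cite{Ar}), with the inelastic representation of \cite{MM1,ArLo}. For a finite measure $g$, let $[g]$ be the least constant such that $|g|(\{v\cdot n\in I\})\le[g]\,|I|$ for all unit vectors $n$ and all intervals $I$.

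\begin{lemme}\label{carl}
One has $[\Q^+_\alpha(f,g)]\le2\|f\|_0\|g\|_0$ and $\|\Q^+_\alpha(f,g)\|_{L^\infty}\le3[f][g]$.
\end{lemme}
\begin{proof}
We may assume $f,g\ge0$. For fixed $v,w$, the variable $v'\cdot n$ is uniform on an interval of length $\beta|q|\ge|q|/2$. This gives the first bound.

Let $g_n\le[g]$ be the density of $w\cdot n$ under $g$. In \eqref{nrep}, restrict by symmetry to $t=(w-v)\cdot n>0$ and put $x=v+\beta tn$. Then
\begin{equation}\label{rep}
\Q^+_\alpha(f,g)(x)=\frac1{\pi\beta^2}\int\frac{f(v)}{|x-v|}\,g_n\Big(v\cdot n+\frac{|x-v|}\beta\Big)\d v,\qquad n=\frac{x-v}{|x-v|}.
\end{equation}
Averaging the inequality $f(\{|(v-x)\cdot n|\le\epsilon\})\le2\epsilon[f]$ over all $n\in\mathbb S^2$ gives $\int f\min(\epsilon^{-1},|x-v|^{-1})\le2[f]$. Let $\epsilon\to0$ and insert the result in \eqref{rep}.
\end{proof}

\subsection{Two properties of the elastic equilibrium}
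Let $\M$ be the centered unit-mass Maxwellian with temperature $\Theta=\frac{1+e}{3-e}$. By \eqref{rep}, $\Q_e^+(f,\M_0)(x)=\int f(v)\kk(v,x)\d v$, where
$$\kk(v,x)=\frac{c}{|x-v|}\exp\Big\{-\frac18\Big(\frac{|x-v|}\Theta+\frac{|x|^2-|v|^2}{|x-v|}\Big)^2\Big\}.$$
Thus $\M(v)\kk(v,x)$ is symmetric, and $\kk$ has a positive lower bound on bounded sets. Define
$$\D(\varphi)=\iint\M(v)\kk(v,x)\big(\varphi(x)-\varphi(v)\big)^2\d v\d x .$$
The next inequality is known \cite{ArLo,LMT}. We prove it by the Lyapunov method of \cite{BBCG}.

\begin{lemme}\label{poin}
For $\varphi\in L^2(\M)$ one has $\int\M\varphi^2-\big(\int\M\varphi\big)^2\le C\D(\varphi)$.
\end{lemme}
\begin{proof}
Let $W=\jv^2$. By \eqref{lyap}, $-\L^*W/W\ge c-C\mathbf 1_B$ for some ball $B$. Truncating and subtracting a constant, we may assume that $\varphi$ is bounded and $\int_B\M\varphi=0$. By symmetry and the arithmetic-geometric mean inequality,
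$$-\int\M\varphi^2\frac{\L^*W}W=\frac12\iint\M(v)\kk(v,x)\Big[\varphi(v)^2\Big(1-\frac{W(x)}{W(v)}\Big)+\varphi(x)^2\Big(1-\frac{W(v)}{W(x)}\Big)\Big]\le\frac{\D(\varphi)}2 .$$
Finally $\int_B\M\varphi^2\le C\D(\varphi)$, because $\kk(v,x)\ge c\M(x)$ on $B\times B$.
\end{proof}

The second property is the computation behind the entropy identity of \cite{GPV}.

\begin{lemme}\label{jac}
For any $Z(v,w)\ge0$, and for $\M$ or any other centered Maxwellian,
$$\iint\M(v)\M(w)|q|\,\E Z(v',w')\le\alpha^{-2}\iint\M(v)\M(w)|q|\,Z(v,w).$$
\end{lemme}
\begin{proof}
Energy does not increase, so $\M(v)\M(w)\le\M(v')\M(w')$. For fixed $n$, the map \eqref{nrep} has Jacobian $\alpha$ in absolute value and multiplies $|q\cdot n|$ by $\alpha$. It remains to change variables.
\end{proof}

\section{A posteriori estimates}

\subsection{Moments}
\begin{propo}\label{moments}
Let $s\ge1$ and $\Lambda_s\ge0$. Every solution $f\in L^1_{s+1}$ satisfies
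\begin{equation}\label{step}
\Lambda_{s+1}m_{s+2}\le C_s(\varrho m_1m_{s+1}+m_{s+1}+1).
\end{equation}
Every solution $f\in L^1_3$ satisfies $\|f\|_k\le C_k$ for all $k$.
\end{propo}
\begin{proof}
Apply \eqref{mom} with $k=s+1$ and $\psi=\min(|v|^{s+1},R|v|^s)$. For $|v|\le R$, we have $(\varrho\A[\psi]+\J[\psi])(v,0)=-\Lambda_{s+1}|v|^{s+2}$. For $|v|>R$, the bound $\psi\le R|\cdot|^s$ is an equality at $v$, so the same quantity is at most $-R\Lambda_s|v|^{s+1}\le0$. Letting $R\to\infty$ gives \eqref{step}.

If $f\in L^1_3$, testing against $|v|^2$ and using \eqref{lyap} gives $m_3\le C$, independently of $\varrho$. Now use \eqref{step} and \eqref{Lam} with $s=2,3,\dots$
\end{proof}

\subsection{Control of the $L^\infty$-norm}
\begin{propo}\label{linf}
Any probability measure $f$ with finite energy which solves \eqref{eq} has a density, and $[f]+\|f\|_{L^\infty}\le C$. The difference of two solutions satisfies $\|f-g\|_{L^\infty}\le C\|f-g\|_1$.
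\end{propo}
\begin{proof}
Let $\nu=\varrho\Sigma_f+\Sigma_{\M_0}\ge c$. The equation reads
\begin{equation}\label{fix}
\nu f=\varrho\Q^+_\alpha(f,f)+\Q^+_e(f,\M_0).
\end{equation}
The first bound of Lemma \ref{carl} gives $[f]\le C$, and then the second gives $\|f\|_{L^\infty}\le C$. For $h=f-g$,
$$\nu h=\varrho\Q^+_\alpha(h,f)+\varrho\Q^+_\alpha(g,h)+\Q^+_e(h,\M_0)-\varrho g\Sigma_h .$$
Since $\int h=0$, we have $|\Sigma_h(v)|=\big|\int h(w)(|v-w|-|v|)\d w\big|\le\|h\|_1$. The same two bounds give first $[h]\le C\|h\|_1$ and then $\|h\|_{L^\infty}\le C\|h\|_1$.
\end{proof}

\section{Uniqueness of the steady state}
In this section $\alpha\ge1/2$.

\subsection{The elastic limit}
\begin{propo}\label{close}
Every solution $f\in L^1_3$ satisfies $\|f-\M\|_3\le C(1-\alpha)^{1/4}$.
\end{propo}
\begin{proof}
Let $u=f/\M$, which is positive by \eqref{fix}. Since $f$ is bounded, $f|\log f|\le C(\jv f+e^{-|v|/2})$. Hence $\nu f\log u$ is integrable. By \eqref{fix} the gain terms are at most $\nu f$, so we may test \eqref{eq} against $\log u$. With $Z=u(v)u(w)$ and $Z'=u(v')u(w')$,
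$$0=\frac\varrho2\iint\M(v)\M(w)|q|\,\E\Big(Z\log\frac{Z'}Z\Big)+\iint\M(v)\kk(v,x)\,u(v)\log\frac{u(x)}{u(v)} .$$
We use $a\log(b/a)\le b-a-(\sqrt b-\sqrt a)^2$ in both terms. By Lemma \ref{jac}, the first is at most $\frac\varrho2(\alpha^{-2}-1)\iint f(v)f(w)|q|\le C(1-\alpha)$. By the symmetry of $\M\kk$, the second is at most $-\D(\sqrt u)$. The Cauchy--Schwarz inequality and Lemma \ref{poin} now give
$$\tfrac14\|f-\M\|_0^2\le1-\Big(\int\sqrt{f\M}\Big)^2\le C\D(\sqrt u)\le C(1-\alpha).$$
We conclude with $\|f-\M\|_3^2\le\|f-\M\|_0\|f-\M\|_6$ and Proposition \ref{moments}.
\end{proof}

\subsection{Uniqueness}
\begin{theo}\label{uni}
There is a computable $\alpha_0(e,\varrho_*)<1$ such that \eqref{eq} has at most one solution in $L^1_3$ whenever $\varrho\le\varrho_*$ and $\alpha\in(\alpha_0,1]$.
\end{theo}
\begin{proof}
Suppose that $f\ne g$ are two such solutions. Put $h=(f-g)/\|f-g\|_3$ and $S=(f+g)/2$, and define
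$$\LL h=\varrho\big(\Q_\alpha(h,\M)+\Q_\alpha(\M,h)\big)+\L h,\qquad \LL^*\varphi=\varrho\int\M(w)\A[\varphi](\cdot,w)\d w+\L^*\varphi .$$
Subtracting the two equations gives $\LL h=\varrho\Q_\alpha(h,\M-S)+\varrho\Q_\alpha(\M-S,h)$. By \eqref{bil} and Proposition \ref{close},
\begin{equation}\label{small}
\|\LL h\|_2\le C(1-\alpha)^{1/4}.
\end{equation}
Let $W=\jv^2$. For a constant $K\ge1$ to be fixed, set
$$\varphi=\max\big(-KW,\min(h/\M,KW)\big),\qquad r=h-\M\varphi .$$

\emph{Step 1: the remainder.} At a point $v$ where $r\ne0$, we have $\varphi(v)=KW(v)\operatorname{sign}r(v)$, while $|\varphi|\le KW$ everywhere. Therefore
\begin{equation}\label{touch}
\operatorname{sign}r(v)\,\LL^*\varphi(v)\le K\Big(\varrho\int\M(w)\big(\A[W](v,w)+2|q|W(w)\big)\d w+\L^*W(v)\Big).
\end{equation}
By $\A[W]\le0$ and \eqref{lyap}, the right-hand side is at most $-cK\jv^3$ for $|v|\ge R$, where $R$ does not depend on $K$. By Proposition \ref{linf}, $|h|\le C$. So we can fix a computable $K$ for which $|h|\le K\M$ on $\{|v|\le R\}$. Then $r$ vanishes on this ball, and
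$$\int r\,\LL^*\varphi\le-c\|r\|_3 .$$

\emph{Step 2: the truncated part.} Let $\Phi=\varphi(v)+\varphi(w)$ and $\Phi'=\varphi(v')+\varphi(w')$. Using symmetry, the inequality $\Phi(\Phi'-\Phi)\le\frac12(\Phi'^2-\Phi^2)$, and Lemma \ref{jac} with $Z=\Phi^2$, we get
$$\int\M\varphi\,\LL^*\varphi=\frac\varrho2\iint\M(v)\M(w)|q|\,\E\big(\Phi(\Phi'-\Phi)\big)-\frac12\D(\varphi)\le C(1-\alpha)-\frac12\D(\varphi).$$

\emph{Step 3: conclusion.} The sum of the two integrals just estimated is $\int\varphi\,\LL h\ge-K\|\LL h\|_2$. So \eqref{small} yields
$$\D(\varphi)+\|r\|_3\le C(1-\alpha)^{1/4}.$$
Since $\int\M\varphi=-\int r$, the Cauchy--Schwarz inequality and Lemma \ref{poin} give
$$1=\|h\|_3\le\|r\|_3+C\Big(\int\M\varphi^2\Big)^{1/2}\le C\big(\|r\|_3+\D(\varphi)^{1/2}\big)\le C(1-\alpha)^{1/8}.$$
This is impossible when $1-\alpha<C^{-8}$.
\end{proof}

\section{Existence, smoothness and the critical mass}

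\subsection{Construction of steady states}
Existence and smoothness are due to \cite{BiCaLo}. We reprove existence because the same construction gives the solutions of Theorem \ref{sharp}. Their mechanism is an energy cascade coming from infinite velocities. Ben-Naim and Machta \cite{BM} found it, formally and numerically, for the gas without a bath. The reinjection used below is modelled on their simulations.

\begin{propo}\label{exist}
Let $\alpha\in(0,1]$ and $\varrho>0$. Equation \eqref{eq} has a radial solution in $L^1_3$. If $\Lambda_1<0$, it also has a radial solution with $m_2=E$ for every sufficiently large $E$.
\end{propo}
\begin{proof}
Let $\mathcal P_R$ be the convex, weakly compact set of radial probability measures on $\{|v|\le R\}$. For $\mu\in\mathcal P_R$, let $N(\mu)$ be the image of $\varrho\Q_\alpha(\mu,\mu)+\L\mu$ under the nearest-point projection onto this ball. The measure $N(\mu)$ is radial, has zero mass, and depends weakly continuously on $\mu$. It satisfies $N(\mu)\ge-C_R\mu$. The projection decreases the energy of the gain terms, so \eqref{lyap} gives
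\begin{equation}\label{enR}
\int|v|^2N(\mu)\le C-c\,m_3 .
\end{equation}

For small $\epsilon>0$, the map $\mu\mapsto\mu+\epsilon N(\mu)$ sends $\mathcal P_R$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $\mu_R$, and $m_3(\mu_R)\le C$ by \eqref{enR}. For $\psi\in\mathcal C_c(\R^3)$, the functions $\A[\psi]$ and $\L^*\psi$ are continuous with at most linear growth. Hence any weak limit of $\mu_R$ as $R\to\infty$ solves \eqref{eq}. It has $m_3\le C$, and it has a density by Proposition \ref{linf}.

Now let $\Lambda_1<0$, and choose $k\in(1,2)$ with $\Lambda_k<0$. Take $E$ so large that the right-hand side of \eqref{enR} is negative whenever $m_2=E$. Let $R^2>E$, and let $\omega_R$ be the uniform probability measure on $\{|v|=R\}$. On $\mathcal P_R\cap\{m_2=E\}$ define
$$\delta(\mu)=-\frac{1}{R^2-E}\int|v|^2N(\mu)\ge0 .$$
For small $\epsilon$, the map $\mu\mapsto\mu+\epsilon\big(N(\mu)+\delta(\mu)(\omega_R-\mu)\big)$ is continuous and preserves this convex compact set. Let $\mu_R$ be a fixed point. Test its equation against $|v|^k$, using \eqref{mom} with $\psi=\min(|v|,R)^k$. Since $m_1,m_k\le1+E$, we obtain
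$$|\Lambda_k|\,m_{k+1}+\delta(\mu_R)(R^k-m_k)\le C_{k,E}.$$
So $\delta(\mu_R)\to0$, and the moment of order $k+1>2$ stays bounded. As before, a weak limit of $\mu_R$ is a solution, and its energy is exactly $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \eqref{Lam}, $\varrho\le\varrho_c$ means $\Lambda_1\ge0$. In that case apply \eqref{step} with $s=1$. Otherwise apply Proposition \ref{exist}.
\end{proof}

\subsection{Smoothness}
We use a simple form of the regularity of the gain term \cite{BD,MM1}.

\begin{lemme}\label{gain}
For any multi-index $\gamma$ and $k=2|\gamma|+3$,
$$\|x^\gamma\Q^+_\alpha(f,g)\|_{H^1}\le C_\gamma\|\jv^kf\|_{L^2}\|\jv^kg\|_{L^2}.$$
\end{lemme}
\begin{proof}
Put $z=v-\frac\beta2q$, so that $v'=z+\frac\beta2|q|\sigma$, and let $P_q(z)=f(v)g(w)$. The Fourier transform of $\Q^+_\alpha(f,g)$ is $\int|q|\,j(\frac\beta2|q|\xi)\widehat{P_q}(\xi)\d q$, where $j(\xi)=\sin|\xi|/|\xi|$. The function $j$ and all its derivatives are $O(\langle\xi\rangle^{-1})$. By Plancherel's theorem, the norm to be estimated is therefore at most
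$$C_\gamma\int\langle q\rangle^{|\gamma|+1}\big\|\langle z\rangle^{|\gamma|}P_q\big\|_{L^2}\d q .$$
Conclude by Cauchy--Schwarz, since $\langle q\rangle^{-2}\in L^2(\R^3)$ and $\d z\d q=\d v\d w$.
\end{proof}

Let $X_m$ consist of the functions whose derivatives up to order $m$ lie in $L^2$ with every polynomial weight. By \textsc{Section 3}, a solution $f\in L^1_3$ belongs to $X_0$. Suppose that $f\in X_m$. Translation invariance gives $\partial\Q^+_\alpha(f,g)=\Q^+_\alpha(\partial f,g)+\Q^+_\alpha(f,\partial g)$, so by Lemma \ref{gain} the right-hand side of \eqref{fix} lies in $X_{m+1}$. The function $\nu=(\varrho f+\M_0)*|\cdot|\ge c$ has bounded derivatives of orders $1,\dots,m+1$. Hence $f\in X_{m+1}$, and by induction $f\in\mathcal C^\infty$.

Together with Theorem \ref{uni} and Proposition \ref{exist}, this proves Theorem \ref{main} on every bounded interval of masses.

\appendix
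\section{Uniformity with respect to the mass}

For large $\varrho$ the gas may be much colder than the bath, so we rescale it by its own temperature. Constants are now independent of $\varrho$. We write $G_\theta$ for the centered unit-mass Maxwellian of temperature $\theta$, and $G=G_1$.

We use the two classical equality cases of the $H$-theorem \cite[Chapter 3]{CIP}. A bounded probability density $f\in L^1_2$ with $\Q_1(f,f)=0$ is a Maxwellian. A measurable elastic collision invariant is a linear combination of $1$, the components of $v$, and $|v|^2$.

\subsection{A cancellation lemma}
The following improves \eqref{bil} by one moment of $g$.

\begin{lemme}\label{rad}
If $k\ge1$, $g$ is radial and $\int h=0$, then
$$\|\Q_\alpha(h,g)\|_k+\|\Q_\alpha(g,h)\|_k\le C_k\|h\|_{k+1}\|g\|_k .$$
\end{lemme}
\begin{proof}
For the loss terms, use $|\Sigma_g|\le C\jv\|g\|_1$ and $|\Sigma_h|\le\|h\|_1$. For the gain terms, let $\Gamma_v$ stand for either $\Q^+_\alpha(\delta_v,\omega_s)$ or $\Q^+_\alpha(\omega_s,\delta_v)$. Since $g$ is a superposition of the measures $\omega_s$ and $\int h=0$, it suffices to show that $\|\Gamma_v-\Gamma_0\|_k\le C\jv^{k+1}\langle s\rangle^k$. This is clear if $s\le|v|$. Otherwise both measures are supported in $\{|x|\le2s\}$, and it suffices to prove $\|\Gamma_v-\Gamma_0\|_0\le C|v|$. By scaling we may take $s=1$.

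Let $\eta=\beta/2$. The outgoing velocity is uniform on the sphere of radius $\eta|q|$ centered at $v+\zeta(w-v)$, where $\zeta$ is $\eta$ or $1-\eta$. Note that $\frac14\le\eta\le\zeta\le\frac34$. After multiplication by $|q|$, its law for $|w|=1$ is
$$\frac1{2\pi\eta}\,\delta\big(|x-v-\zeta(w-v)|^2-\eta^2|w-v|^2\big)=\frac1{2\pi\eta}\,\delta(U-2w\cdot Y),$$
where
$$U=|x-(1-\zeta)v|^2+\zeta^2-\eta^2(1+|v|^2),\qquad Y=\zeta x-\big(\zeta(1-\zeta)+\eta^2\big)v .$$
Averaging over $w\in\mathbb S^2$ shows that $\Gamma_v$ has density $(8\pi\eta|Y|)^{-1}\mathbf 1_{\{|U|\le2|Y|\}}$.

On $\{|x|\le2\}$, the function $|Y|^{-1}$ is within $C|v|$ of $|\zeta x|^{-1}$ in $L^1$, because $|x|^{-1}\in W^{1,1}_{\rm loc}$. On the same ball, $|U|-2|Y|=(|x|-\zeta)^2-\eta^2+O(|v|)$. So the indicator functions for $v$ and for $0$ differ only on two spherical shells of width $O(|v|)$. The claim follows.
\end{proof}

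\subsection{End of the proof of Theorem \ref{main}}
Suppose that no uniform $\alpha_0$ exists. By \textsc{Sections 4} and \textsc{5}, there are sequences $\alpha\to1$, $\varrho\to\infty$ and solutions $f\ne g$ in $L^1_3$, with $g$ radial. Proposition \ref{close} forces $\alpha<1$. We omit the index and pass to subsequences freely.

Note that $a_k\to\frac{k-2}{k+2}$. In particular $\Lambda_3\ge c(1+\varrho)$, so the bound $m_3\le C$ and \eqref{step} give $m_4\le C$. We shall also use the following consequence of Lemma \ref{gain}:
\begin{equation}\label{comp}
u_1,u_2\text{ bounded in }L^\infty\cap L^1_2\ \Longrightarrow\ \Q^+_\alpha(u_1,u_2)\text{ precompact in }L^1_{\rm loc}.
\end{equation}
Indeed, cutting $u_1,u_2$ off outside $\{|v|\le R\}$ changes the gain term by $O(1/R)$ in $L^1$ and makes it bounded in $H^1$.

\medskip
\emph{Step 1: each rescaled solution tends to $G$.}
Let $T=T_f=m_2/3$, which converges to some $T_\infty\ge0$. Put $\tf(v)=T^{3/2}f(\sqrt Tv)$ and $\ell_k=\L^*|\cdot|^k$. Then
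\begin{gather}
\Q_\alpha(\tf,\tf)+\varrho^{-1}\Q_e(\tf,G_{1/T})=0,\label{resc}\\
\frac\varrho2\,T^{\frac{k+1}2}\iint\tf(v)\tf(w)\A[|\cdot|^k]+\int\tf(v)\,\ell_k(\sqrt Tv)=0,\label{momk}\\
\int\tf(v)\,p(\sqrt T|v|)\,v\d v=0.\label{mom1}
\end{gather}
The last identity is the momentum balance, with $p$ defined by $p(|v|)v=\nabla(\M_0*|\cdot|^3)(v)$. The Hessian of $\M_0*|\cdot|^3$ is positive definite and $O(\jv)$. So $p$ is continuous, positive, and of at most linear growth.

Take $k=7/4$ in \eqref{momk}, so that $a_k\le-c$. By Lemma \ref{pov}, the double integral is at least $c\|\tf\|_{11/4}-C$. Also $\ell_k\ge c-C|v|^{k+1}$, because $\ell_k$ is continuous, positive at $0$, and $O(\jv^{k+1})$. Hence
$$(c-C/\varrho)\|\tf\|_{11/4}+c\,\varrho^{-1}T^{-11/8}\le C,$$
and therefore
\begin{equation}\label{weakbath}
\|\tf\|_{11/4}\le C,\qquad\varrho^{-1}\|G_{1/T}\|_{5/2}\le C\varrho^{-1/11}\to0 .
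\end{equation}

The weak limit of $\tf$ has energy $3$ and satisfies \eqref{mom1} with $T_\infty$ in place of $T$. So it is not a Dirac mass. Thus $\Sigma_{\tf}$ converges locally uniformly and $\Sigma_{\tf}\ge c$. Since $[G_{1/T}]\le C$, the proof of Proposition \ref{linf} gives $[\tf]+\|\tf\|_{L^\infty}\le C$.

By \eqref{resc} and \eqref{weakbath}, $\Sigma_{\tf}\tf-\Q^+_\alpha(\tf,\tf)\to0$ in $L^1$. By \eqref{comp} and \eqref{weakbath}, $\tf$ then converges in $L^1_{5/2}$. The limit is a bounded zero of $\Q_1$, hence a Maxwellian. Its mean $u$ vanishes: otherwise, pairing $v$ with $-v$, the scalar product of the left-hand side of \eqref{mom1} with $u$ would have a positive limit. So $\tf\to G$ in $L^1_{5/2}$. The same holds for $g$, rescaled by $T_g$.

\medskip
\emph{Step 2: the two temperatures are equivalent.}
The coefficient $a_k$ is $\mathcal C^1$ in $(k,\alpha)$, with $\partial_ka_k=1/4$ at $(2,1)$. So there is $\kappa<2$ with $a_\kappa=0$ and $(2-\kappa)/a_2\to4$. We use $|v|^\kappa$ in place of the energy. Let
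$$\Psi=\frac{\A[|\cdot|^\kappa]}{a_2}=-|q|^3-\frac{2-\kappa}{a_2}\,\A\Big[\frac{|\cdot|^2-|\cdot|^\kappa}{2-\kappa}\Big].$$
On bounded sets, $\Psi$ is uniformly Lipschitz and converges uniformly to $\Psi_\infty=-|q|^3-4\A_1[|\cdot|^2\log|\cdot|]$, where $\A_1$ is $\A$ for $\alpha=1$. Moreover $\Psi$ is symmetric, is homogeneous of degree $\kappa+1$, and vanishes for $w=0$. Hence
$$|\Psi|\le C\big(|v|^\kappa|w|+|v||w|^\kappa\big)\le C\jv^2\langle w\rangle^2 .$$
Since $\Q_1(G_\theta,G_\theta)=0$, there is $d_0>0$ such that
\begin{equation}\label{cool}
\frac12\iint G_\theta(v)G_\theta(w)\Psi_\infty=-d_0\theta^{3/2}.
\end{equation}
Next, $\J[|\cdot|^2]=\beta_e|q|\big(\frac{\beta_e}2|q|^2-v\cdot q\big)$. Under $G_\theta\otimes G$, the conditional mean of $v$ given $q$ is $\theta q/(1+\theta)$. Therefore, for some $c_e>0$,
$$\H(\theta):=\int G(v)\,\ell_2(\sqrt\theta v)\d v=c_e\sqrt{1+\theta}\,(\Theta-\theta).$$
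We pass to the limit in \eqref{momk} with $k=\kappa$. For the last term, which equals $\int f\ell_\kappa$, we use $m_4\le C$. This gives
\begin{equation}\label{temp}
\lambda:=a_2\varrho\,T^{(\kappa+1)/2}\longrightarrow\H(T_\infty)/d_0 .
\end{equation}
In particular $T_\infty\le\Theta$. The relation \eqref{temp} holds for both $T_f$ and $T_g$.

If $a_2\varrho\to\infty$, both temperatures tend to $0$ and both values of $\lambda$ tend to $\H(0)/d_0>0$. If $a_2\varrho\to y_0<\infty$, both temperatures tend to a root of $y_0d_0\theta^{3/2}(1+\theta)^{-1/2}=c_e(\Theta-\theta)$. This root is positive, and it is unique by monotonicity. In either case $T_f/T_g\to1$.

From now on we rescale both solutions by $T=T_g$. The bounds and the convergence of Step 1 are preserved, and \eqref{resc}--\eqref{mom1} hold for $\tf$ and $\tg$ with this common $T$.

\medskip
\emph{Step 3: the normalized difference tends to a collision invariant.}
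Let $\Delta=\tf-\tg$ and $h=\Delta/\|\Delta\|_{7/2}$. Then
\begin{multline*}
\Q_\alpha(h,G)+\Q_\alpha(G,h)\\
=\Q_\alpha(h,G-\tg)+\Q_\alpha(G-\tg,h)-\frac{\Q_\alpha(\Delta,\Delta)}{\|\Delta\|_{7/2}}-\varrho^{-1}\Q_e(h,G_{1/T}).
\end{multline*}
The right-hand side tends to $0$ in $L^1_{5/2}$. Indeed, the quadratic term is $O(\|\Delta\|_0)$ by \eqref{bil}, and the other terms are handled by Lemma \ref{rad}, Step 1 and \eqref{weakbath}. As in Proposition \ref{linf}, $\|h\|_{L^\infty}\le C$. We also have
$$\Sigma_Gh-\Q^+_\alpha(h,G)-\Q^+_\alpha(G,h)+G\Sigma_h\to0\quad\text{in }L^1 .$$
The functions $\Sigma_h$ are uniformly bounded and Lipschitz. So \eqref{comp} shows that $h$ converges in $L^1_{\rm loc}$.

We now repeat Steps 1 and 2 of the proof of Theorem \ref{uni} for the operator $\Q_\alpha(\cdot,G)+\Q_\alpha(G,\cdot)$, with $G$ in place of $\M$ and with $W=1+|v|^{5/2}$. The bath term is absent from \eqref{touch}. However $a_{5/2}\ge c$, so by Lemma \ref{pov} the remaining term is at most $-cK\jv^{7/2}$ for large $|v|$. We obtain $h=G\varphi+r$ with $|\varphi|\le KW$ and $\|r\|_{7/2}\to0$.

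Hence $h$ converges in $L^1_{7/2}$ to some $G\varphi_\infty\ne0$ with zero mass and $|\varphi_\infty|\le KW$. The limit satisfies $\Q_1(G\varphi_\infty,G)+\Q_1(G,G\varphi_\infty)=0$. Testing against $\varphi_\infty$ shows that $\varphi_\infty$ is a collision invariant. Thus, for some $u\in\R^3$ and $y\in\R$,
$$G\varphi_\infty=(u\cdot v)\,G+y\,\partial_\theta G_\theta\big|_{\theta=1}.$$

\medskip
\emph{Step 4: conclusion.}
Subtract the identities \eqref{mom1} for $\tf$ and $\tg$, normalize, and pass to the limit. This gives $\int G\,p(\sqrt{T_\infty}|v|)(u\cdot v)^2=0$, so $u=0$. Subtracting the identities \eqref{momk} with $k=\kappa$ gives
$$\lambda\iint h(v)\,\frac{\tf+\tg}2(w)\,\Psi+\int h(v)\,\ell_\kappa(\sqrt Tv)=0 .$$
By \eqref{cool} and \eqref{temp}, the limit of this identity is $y\big(-\frac32\H(T_\infty)+T_\infty\H'(T_\infty)\big)=0$. For $0\le\theta\le\Theta$, however,
$$-\tfrac32\H(\theta)+\theta\H'(\theta)=-c_e\sqrt{1+\theta}\,\Big(\frac{3+2\theta}{2(1+\theta)}(\Theta-\theta)+\theta\Big)<0 .$$
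So $y=0$, which contradicts $\varphi_\infty\ne0$. \qed

\end{document}
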